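\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{Exact transmission statistics and the limits of single parameter scaling in 1-$D$ absorbing systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The statistics of the transmission $T$ through a long 1-$D$ absorbing medium with white-noise disorder is found exactly for arbitrary energy, disorder and absorption. One Riccati equation in the complex energy determines the growth rates of all real moments of $T$, and all cumulants of $\ln T$ reduce to quadratures of Airy functions. These results are shown to be the weak-disorder limits at the band edges of the Anderson model and of periodic-on-average stacks. The scaling criterion $l_{loc}\gg l_s$ of Deych et al.\ [Phys.\ Rev.\ B {\bf 64}, 024201 (2001)] is proved to be insufficient: the absorption length must also satisfy $l_a^3\gg l_{loc}l_s^2$.
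\end{abstract}
\maketitle

\section{Introduction}

According to single parameter scaling (SPS), the distribution of the transmission coefficient $T$ of a disordered sample is fixed by the ratio of its length $L$ to the localization length $l_{loc}$ \cite{SPS}. In one dimension this is a statement about the finite-length Lyapunov exponent
$$
\tilde\gamma(L)=-(1/2L)\ln T ,
$$
whose variance $\sigma^2$ should obey $\tau\equiv\sigma^2Ll_{loc}=1$ at large $L$. From their solution of the Lloyd model, Deych, Lisyansky and Altshuler \cite{DLA} concluded that this relation requires $\kappa=l_{loc}/l_s\gg1$. Near a band edge, $1/l_s$ is the integrated density of states per unit length.

Losses introduce a third scale, the absorption length $l_a$ of the clean medium. Throughout, $l_{loc}$ and $l_s$ refer to the lossless system. Assuming a uniformly distributed reflection phase, Freilikher, Pustilnik and Yurkevich \cite{FPY} obtained
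\begin{equation}
\tau=\tau_0(\beta)=1+2\beta e^{2\beta}\,{\rm Ei}(-2\beta)=\int_0^\infty\frac{re^{-r}dr}{r+2\beta},\qquad \beta=l_{loc}/l_a .
\label{tau0}
\end{equation}
Deych, Yamilov and Lisyansky \cite{DYL} simulated a lossy dielectric stack and a lossy Anderson chain. They found that Eq.~(\ref{tau0}) breaks down near band edges, and proposed $\kappa\gg1$ as the criterion for its validity. They gave no expression for $\tau$ where it fails. Earlier, Freilikher and Pustilnik \cite{FP} had estimated from the mean reflectance that the random phase assumption also restricts the size of $\beta$.

The lossless problem is now well understood. Weak disorder at a band edge reduces to the white-noise model \cite{Edge}, for which $l_{loc}$ and $l_s$ are known exactly \cite{Halperin}. In that model, Schomerus and Titov \cite{ST} gave a recursion for the cumulants of $\tilde\gamma$, and their generating function was studied as a spectral problem in Ref.~\cite{FLRT}. Texier \cite{Texier} reduced the variance to a single integral, and also found a lossless impurity model in which the criterion $\kappa\gg1$ fails. These works rely on the fact that $\psi'/\psi$ is real. With absorption it diffuses in a half-plane, and the spectral problem becomes a partial differential equation. Fyodorov \cite{Fyodorov} recently found the stationary density of this diffusion, which gives the mean of $\tilde\gamma$. The fluctuations involve correlations along the sample and, to our knowledge, have not been obtained exactly.

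In this paper we solve the absorbing white-noise model with no assumption about phases. We show that (i) the growth rates of all moments of $T$ follow from an ordinary differential equation, Eq.~(\ref{main}), and the variance is the single integral (\ref{var}); (ii) for $\kappa\gg1$ and $l_a\gg l_s$, Eq.~(\ref{tau0}) holds if and only if $\beta^3\ll\kappa^2$; (iii) our solution is the band-edge scaling limit of both models of Ref.~\cite{DYL}. Equation~(\ref{tau0}) and the white-noise case of Texier's integral are two limits of Eq.~(\ref{var}).

The form of the solution was suggested by high-temperature beta ensembles of random matrices. Their resolvent obeys a Riccati equation \cite{Loop}, and their spectral weights are Dirichlet distributed \cite{Dirichlet}. The operators that we use to close the equations are of Gaudin's type \cite{Gaudin}. The proofs do not rely on these connections.

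\section{Model and the method of solution}

We consider the equation
\begin{equation}
-\psi''+V(x)\psi=z\psi,\qquad z=E+i\eta,\quad\eta>0,\qquad \langle V(x)V(x')\rangle=2D\delta(x-x'),
\label{model}
\end{equation}
on $0<x<L$, where $V$ is real and Gaussian with zero mean. Lengths are measured in units of $l_0=D^{-1/3}$, so that $D=1$. We also need solutions $\psi_u$ in the same potential at other energies $u$ with $\im u>0$. The vector $v=(\psi_u,\psi_u')$ is propagated by a transfer matrix $M_u(x)$ of unit determinant. The variable $m_u=\psi_u'/\psi_u$ and the flux $J(v)=-\im(\bar\psi_u\psi_u')$ obey
\begin{equation}
m_u'=V-u-m_u^2,\qquad J'=|\psi_u|^2\im u .
\label{ric}
\end{equation}
Hence the set $S$ of directions with $J\ge0$, which is the half-plane $\im m\le0$ together with $\infty$, is mapped into itself. For lossless leads with wave number $k_0>0$, the wave transmitted to the left has $v(0)=(1,-ik_0)$, and
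$$
4/T=|\psi_z(L)|^2+|\psi_z'(L)|^2/k_0^2+2J(v(L))/k_0 .
$$
Thus $1/T$ equals $\|v(L)\|^2$ times a smooth positive function on $S$.

Our main statement is the following. {\it For every real $q$ the limit
\begin{equation}
\Lambda(q)=\lim_{L\to\infty}L^{-1}\ln\langle T^{-q/2}\rangle
\label{Lambda}
\end{equation}
exists, and it is real analytic in $q$. There is exactly one function $Y(u)$, analytic with $\im Y<0$ in the half-plane $\im u>0$, that satisfies
\begin{equation}
\frac{dY}{du}=u+Y^2+q\,{\cal D}Y,\qquad
{\cal D}Y(u)=\frac12\left[\frac{Y(u)-Y(z)}{u-z}+\frac{Y(u)-\overline{Y(z)}}{u-\bar z}\right],
\label{main}
\end{equation}
and $\Lambda(q)=q\re Y(z)$.}

The proof has four steps. The first two adapt the transfer operator method for random matrix products \cite{BL} to absorbing media. Below, $C$, $c$ and $N$ are positive constants whose values may change.

\medskip
{\it Step 1. Growth of the flux.} Fix a finite set $U$ of energies in the upper half-plane, with $z\in U$. There is a random number $R\ge1$, determined by $V$ on $[0,1]$ and having all moments, such that for all $u\in U$ and all $v$
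\begin{equation}
\|M_u(1)\|\le R,\qquad J(M_u(1)v)\ge J(v)+\|v\|^2/R .
\label{R}
\end{equation}
Indeed, $M_u$ solves a linear stochastic equation. Kolmogorov's continuity theorem gives $\|M_u(x)-1\|\le Kx^{1/3}$ on $[0,1]$, where $K$ has all moments. For $\|v\|=1$ it follows that $\psi_u(x)$ differs from $\psi_u(0)+x\psi_u'(0)$ by at most $Kx^{4/3}$. In $L^2(0,\delta)$, $\delta\le1$, this linear function has norm at least $c\delta^{3/2}$, and the difference has norm at most $K\delta^{11/6}$. Choosing $\delta^{1/3}=\min(1,c/2K)$ gives $\int_0^1|\psi_u|^2dx\ge c(1+K)^{-9}$, and Eq.~(\ref{ric}) gives Eq.~(\ref{R}). The moments of $R$ are bounded locally uniformly in the energies.

Cut the sample into unit blocks, with independent copies $R_1,R_2,\dots$ of $R$. Define
$$
\rho(v)=\|v\|^2/J(v)=(1+|m|^2)/|\im m|\ge2 .
$$
For any unit vector $v(0)$ with direction in $S$, Eq.~(\ref{R}) implies
\begin{equation}
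\|v(n)\|^{-2}\le\frac1{J(v(n))}\le\theta_n\equiv R_1\prod_{j=2}^n\Big(1+\frac2{R_j}\Big)^{-1},\qquad \rho(v(n))\le R_n^3 .
\label{theta}
\end{equation}
On $S$ we use the distance $|\det(v,\tilde v)|/\|v\|\|\tilde v\|$. The determinant is conserved, so $n$ blocks multiply distances by at most $\theta_n$. Almost surely $\theta_n\to0$, so that all trajectories merge.

\medskip
{\it Step 2. The transfer operator.} Let $m=(m_u)_{u\in U}\in S^U$, and from now on let $v(n)$ be the vector at energy $z$ with $\|v(0)\|=1$. On Lipschitz functions on $S^U$ define $Q$ by
$$
Q^nf(m)=\big\langle\|v(n)\|^qf(m(n))\big\rangle,\qquad m(0)=m .
$$
We claim that for each real $q$ there are a number $\Lambda$, a function $f_q>0$ and a positive measure $\mu_q$ such that
\begin{equation}
e^{-\Lambda n}Q^nf\to\mu_q(f)\,f_q
\label{gap}
\end{equation}
exponentially fast in the Lipschitz norm.

Let $M$ be any product of blocks and $v$ a unit vector with $J(v)>0$. The flux is positive in the ball of radius $J(v)/2$ around $v$, so neither row of $M$ vanishes on that ball. Therefore $\|Mv\|\ge\|M\|J(v)/2$. Applied to the product $M$ of blocks $2,\dots,n$, this gives
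$$
\|M\|/2R_1^4\le\|v(n)\|\le R_1\|M\| .
$$
Consequently $\sup Q^n1\le C\inf Q^n1$. The supremum is submultiplicative in $n$ and the infimum is supermultiplicative, so for some $\Lambda$
\begin{equation}
C^{-1}e^{\Lambda n}\le\inf Q^n1\le e^{\Lambda n}\le\sup Q^n1\le Ce^{\Lambda n}.
\label{sandwich}
\end{equation}
Next, uniformly in $m$,
\begin{equation}
\langle\|v(n)\|^q\theta_n\rangle\le Ce^{(\Lambda-c)n}.
\label{contract}
\end{equation}
If at least half of $R_2,\dots,R_n$ are below a threshold $R_*$, then $\theta_n\le R_1(1+2/R_*)^{-(n-1)/2}$, and Eq.~(\ref{sandwich}) bounds this contribution. The opposite event has probability at most $[4\,{\rm Prob}(R\ge R_*)]^{(n-1)/2}$, while $\langle\|v(n)\|^{2q}\theta_n^2\rangle\le\langle R^{2|q|+2}\rangle^n$. By the Schwarz inequality its contribution also obeys Eq.~(\ref{contract}) when $R_*$ is large.

Equation (\ref{contract}) yields
$$
\Lip(e^{-\Lambda n}Q^nf)\le Ce^{-cn}\Lip f+C_n\sup|f| .
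$$
By Eq.~(\ref{sandwich}), the powers of $e^{-\Lambda}Q$ are bounded in the supremum norm. Under these two conditions the Ionescu Tulcea--Marinescu theorem \cite{ITM} splits $e^{-\Lambda}Q$ into a diagonalizable part of finite rank, with eigenvalues of modulus one, and a part of spectral radius less than one. The Ces\`aro limit of $e^{-\Lambda n}Q^n1$ is an eigenfunction $f_q\ge C^{-1}$.

Suppose that $Qf=e^{\Lambda+i\vartheta}f$, and put $F=f/f_q$. Then $e^{in\vartheta}F(m)$ is an average of $F(m(n))$ with strictly positive weights. If $m$ maximizes $|F|$, it follows that $F(m(n))=e^{in\vartheta}F(m)$ almost surely. The trajectory started from $m$ one block later merges with this one, so $e^{i\vartheta}=1$. We may then take $F$ real. Trajectories started at its maximum and at its minimum conserve these values and merge, so $F$ is constant. This proves Eq.~(\ref{gap}).

The operator $Q$ is an entire function of $q$, and a simple isolated eigenvalue and its projector depend analytically on the operator \cite{Kato}. An incomplete last block changes $\langle T^{-q/2}\rangle$ only by a bounded factor. Hence
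$$
\ln\langle T^{-q/2}\rangle=\Lambda(q)L+O(1)
$$
uniformly in a complex neighborhood of each real $q$. This proves that the limit (\ref{Lambda}) exists and is analytic. It also shows that the $n$th cumulant of $L\tilde\gamma$ is $\gamma_nL+O(1)$, with $\gamma_n=\Lambda^{(n)}(0)$.

\medskip
{\it Step 3. Closing the equations.} Put $m_{\bar u}=\bar m_u$, and let sums over $u$ run over $U$ and its complex conjugate. Let $\partial_u=\partial/\partial m_u$ be the Wirtinger derivatives and $\partial=\sum_u\partial_u$. Set $q_z=q_{\bar z}=q/2$, and $q_u=0$ otherwise. Fix $w\in U$, $w\ne z$. With the normalization $\psi_u(0)=1$, define the semigroups
$$
P_xG(m)=\big\langle|\psi_z(x)|^q\,G(m(x))\big\rangle,\qquad
\tilde P_xG(m)=\big\langle|\psi_z(x)|^q\,\psi_w(x)^{-2}G(m(x))\big\rangle .
$$
Since $\psi_u=\exp\int m_u\,dx$, their generators are ${\cal L}$ and ${\cal L}-2m_w$, where
$$
{\cal L}=\partial^2-\sum_u(u+m_u^2)\partial_u+\sum_uq_um_u .
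$$

Let $\rho$ now denote the largest value of $\rho$ among the energies in $U$. We take $G$ to be smooth in the open half-planes, with $G$ and each of its derivatives bounded by a power of $\rho$. Both semigroups preserve this class, locally uniformly in $x$. Indeed, $\psi_u(x)$ is linear in $m_u$, and growth of the flux gives $\rho(x)\le\rho(0)\max_u\|M_u(x)\|^2$ and
\begin{equation}
|\partial_um_u(x)|=|\psi_u(x)|^{-2}\le\rho(0)\rho(x),\qquad |\partial_u\ln\psi_u(x)|\le1/|\im m_u|\le\rho(0).
\label{deriv}
\end{equation}
The second bound holds because $\psi_u(x)$ has no zero in $\im m_u<0$.

With $s=(1+|m_z|^2)^{1/2}$ we have $P_nG=s^qQ^n(s^{-q}G)$. By Eq.~(\ref{theta}), $Q(s^{-q}G)$ is Lipschitz, and $\mu_q=e^{-\Lambda}\mu_qQ$ integrates all powers of $\rho$. Equation (\ref{gap}) therefore defines a probability average
$$
\langle G\rangle_q=\lim_{n\to\infty}\frac{P_nG}{P_n1}=\frac{\mu_q(s^{-q}G)}{\mu_q(s^{-q})} .
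$$
Because $P_x$ commutes with $P_n$, we have $\langle P_xG\rangle_q=e^{\Lambda x}\langle G\rangle_q$, that is,
\begin{equation}
\langle{\cal L}G\rangle_q=\Lambda\langle G\rangle_q .
\label{eigen}
\end{equation}
We set $Y(u)=\langle m_u\rangle_q$. Then $\im Y<0$, and Eq.~(\ref{eigen}) with $G=1$ gives $\Lambda=q\re Y(z)$. By Eqs.~(\ref{theta}) and (\ref{sandwich}), $Y(u)$ and $\langle m_um_w\rangle_q$ are limits of locally bounded sequences of analytic functions of the energies. They are therefore analytic.

On its own, Eq.~(\ref{eigen}) is an infinite hierarchy for the moments of $m$. We close it with the operators
$$
A=m_w+\sum_{u\ne w}\frac{\delta_u\,\partial_u}{u-w},\qquad
B=\partial-w-m_w^2+\sum_{u\ne w}B_u,\qquad B_u=\frac{\delta_u^2\,\partial_u-q_u\delta_u}{u-w},
$$
where $\delta_u=m_u-m_w$. The elementary commutators are
$$
[{\cal L},m_w]=2\partial-w-m_w^2,\qquad [{\cal L},\partial_u]=2m_u\partial_u-q_u,\qquad [{\cal L},\delta_u]=-(u-w)-\delta_u(m_u+m_w).
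$$
From them we find
\begin{align*}
\Big[{\cal L},\frac{\delta_u\partial_u}{u-w}\Big]&=B_u-\partial_u, &
[{\cal L},B_u]&=q_u-2\delta_u\partial_u-2m_wB_u,\\
[{\cal L},\partial]&=2\sum_um_u\partial_u-q, &
[{\cal L},m_w^2]&=2+4m_w\partial-2m_w(w+m_w^2).
\end{align*}
Summation gives $[{\cal L},B]=-2-2m_wB=-2Bm_w$, and hence
\begin{equation}
{\cal L}B=B({\cal L}-2m_w),\qquad {\cal L}A-A{\cal L}=B+\partial_w .
\label{algebra}
\end{equation}

By the first relation and Eq.~(\ref{eigen}), the $x$ derivative of $\langle B\tilde P_xG\rangle_q$ is $\Lambda\langle B\tilde P_xG\rangle_q$. Therefore $\langle BG\rangle_q=e^{-\Lambda n}\langle B\tilde P_nG\rangle_q$. Equation (\ref{theta}) gives $|\psi_w(n)|^{-2}\le R_n^6\theta_n$. Together with Eq.~(\ref{deriv}), this bounds $\tilde P_nG$ and its first derivatives by
$$
C\rho^N\big\langle R_n^N\|v(n)\|^q\theta_n\big\rangle\le C\rho^Ne^{(\Lambda-c)n}.
$$
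Here the last block is averaged separately, and Eq.~(\ref{contract}) is used for the others. As $B$ is of first order, the limit $n\to\infty$ gives
\begin{equation}
\langle BG\rangle_q=0\quad\mbox{for all }G .
\label{B0}
\end{equation}

Now take $G=m_u-Y(u)$, with $u\in U$, $u\ne w$. Then $\partial_wP_xG=0$. The second relation in Eq.~(\ref{algebra}), with Eqs.~(\ref{eigen}) and (\ref{B0}), gives in the same way $\langle AG\rangle_q=e^{-\Lambda n}\langle AP_nG\rangle_q$. Since $\langle G\rangle_q=0$, Eq.~(\ref{gap}) bounds $e^{-\Lambda n}P_nG$ and its first derivatives by $C\rho^Ne^{-cn}$. So $\langle AG\rangle_q=0$, which reads
\begin{equation}
\langle m_um_w\rangle_q=Y(u)Y(w)-\frac{Y(u)-Y(w)}{u-w}.
\label{closure}
\end{equation}
Letting $u\to w$, we get $\langle m_w^2\rangle_q=Y(w)^2-Y'(w)$. On the other hand, Eq.~(\ref{B0}) with $G=1$ gives $w+\langle m_w^2\rangle_q+q{\cal D}Y(w)=0$. These two relations prove Eq.~(\ref{main}).

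\medskip
{\it Step 4. Uniqueness.} For any solution with $\im Y<0$, the function $\phi=\exp(-\int Ydu)$ has no zeros in the upper half-plane, and $|\phi(u+it)|$ decreases with $t$. It satisfies
\begin{equation}
\phi''-\frac q2\Big[\frac1{u-z}+\frac1{u-\bar z}\Big]\phi'+\Big\{u-\frac q2\Big[\frac{Y(z)}{u-z}+\frac{\overline{Y(z)}}{u-\bar z}\Big]\Big\}\phi=0 .
\label{linear}
\end{equation}
At large $|u|$, the substitution $\phi=[(u-z)(u-\bar z)]^{q/4}\chi$ gives $\chi''+[u+O(1/u)]\chi=0$. By the Liouville--Green theorem \cite{Olver}, this equation has a solution that is asymptotic, together with its derivative and uniformly for $\im u\ge0$, to
\begin{equation}
\phi_0(u)={\rm Ai}(e^{-i\pi/3}u).
\end{equation}
All solutions not proportional to it grow like $\exp(ct^{3/2})$ on vertical rays, and are excluded. We normalize $\phi$ so that $\chi/\phi_0\to1$.

On the real axis Eq.~(\ref{linear}) has real, regular coefficients, so $\im(\bar\phi\phi')=C_0|u-z|^q$ there. The limit $u\to+\infty$ gives $C_0=\im(\bar\phi_0\phi_0')>0$, whatever the value of $Y(z)$. In particular, $\phi$ has no real zeros. If $\phi_1$ and $\phi_2$ come from two solutions, then $H=\ln|\phi_2/\phi_1|$ is harmonic and vanishes at infinity. On the real axis
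$$
\partial H/\partial(\im u)=C_0|u-z|^q\big(|\phi_1|^{-2}-|\phi_2|^{-2}\big),
$$
which has the sign of $H$. This excludes a positive maximum or a negative minimum on the boundary. By the maximum principle $H=0$, and the proof is complete.

\section{Results}

Since $\Lambda$ is finite and differentiable on the whole real line, its Legendre transform is the large deviation function of $\tilde\gamma$ (the G\"artner--Ellis theorem \cite{DZ}). Equation (\ref{main}) thus determines the tails of the distribution as well as its center.

As a check, take $q=2$ and $u=z$. The derivative cancels from Eq.~(\ref{main}), leaving $z+Y(z)^2+\im Y(z)/\eta=0$, or
$$
\Lambda^4+4E\Lambda^2-4\Lambda-4\eta^2=0 .
$$
This is the characteristic equation of the closed linear system for the averages of $|\psi|^2$, $\re(\bar\psi\psi')$, $J$ and $|\psi'|^2$.

\medskip
{\it Cumulants.} At $q=0$, Step 4 gives $Y=\Omega\equiv-\phi_0'/\phi_0$. This is Halperin's function, and on the real axis $\Omega(E)=1/l_{loc}-i\pi/l_s$ \cite{Halperin}. Define
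$$
{\cal I}f(u)=-\int_u^{u+i\infty}\frac{\phi_0^2(u')}{\phi_0^2(u)}f(u')\,du' .
$$
All cumulants are then given by
\begin{equation}
\gamma_n=n!\,\re Y_{n-1}(z),\qquad Y_0=\Omega,\qquad Y_n={\cal I}\Big({\cal D}Y_{n-1}+\sum_{j=1}^{n-1}Y_jY_{n-j}\Big).
\label{cumulants}
\end{equation}

To prove this, we work in the half-strip $|\re u-E|\le1$, $\im u\ge\eta/2$. There $|\phi_0(u+it)/\phi_0(u)|\le e^{-ct}$, so ${\cal I}$ preserves polynomial bounds on analytic functions. So does ${\cal D}$, by the maximum principle near $z$. The value $Y(z)$ is bounded for small real $q$, and the Schwarz--Pick lemma gives $|Y(u)|\le C(1+|u|)$ uniformly in such $q$. The difference $\Delta=Y-\Omega$ satisfies
$$
(\phi\phi_0\Delta)'=q\phi\phi_0{\cal D}Y,\qquad (\phi_0^2\Delta)'=\phi_0^2(\Delta^2+q{\cal D}Y).
$$
We integrate both equations upward. As $|\phi|$ decreases, the first gives $\Delta=O(q)$ with a polynomial weight. The second gives $\Delta={\cal I}(\Delta^2+q{\cal D}Y)$, and each iteration gains one power of $q$. Thus $\sum q^nY_n$ is an asymptotic series for $Y$. Since $\Lambda=q\re Y(z)$ is analytic, Eq.~(\ref{cumulants}) follows.

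For $n=2$ we obtain the exact variance, $\gamma_2=\lim\sigma^2L$:
\begin{equation}
\gamma_2=\re\int_0^\infty\frac{\phi_0^2(z+it)}{\phi_0^2(z)}\left[\frac{\Omega(z)-\Omega(z+it)}{t}+\frac{\overline{\Omega(z)}-\Omega(z+it)}{t+2\eta}\right]dt .
\label{var}
\end{equation}
It holds in the band, at the edge and in the gap, for any $\eta>0$. As $\eta\to0$ it becomes
$$
\int_0^\infty\frac{dt}t\,\re\Big[\Big(2\gamma_1-i\frac d{dt}\Big)\hat f(t)^2\Big],\qquad \hat f(t)=\frac{\phi_0(E+it)}{\phi_0(E)},
$$
which is Texier's lossless formula \cite{Texier}.

For what follows, put
$$
p(t)=i\Omega(z+it),\qquad p=p(0)=\nu+i\gamma_1,\qquad W(t)=\exp\Big[-2\int_0^tp(t')dt'\Big].
$$
Then $p'(0)=p^2-z$, and Eq.~(\ref{var}) reads
\begin{equation}
\gamma_2=-\im\int_0^\infty W\left[\frac{p(t)-p}t\Big(1+\frac t{t+2\eta}\Big)+\frac{2\nu}{t+2\eta}\right]dt .
\label{varp}
\end{equation}
This has the form $\int_0^\infty[a_1+a_2\,t/(t+2\eta)]dt$, with $a_1=-\im[W(p(t)-p)]/t$ and $a_2=a_1-2\nu\im W/t$. Both functions are smooth up to $t=\eta=0$ and decay rapidly in $t$. At that point $a_2=2\nu\gamma_1$. Therefore, at every fixed energy, $\tau=\gamma_2l_{loc}$ behaves as
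\begin{equation}
\tau=\tau|_{\eta\to0}-\frac{4\pi\eta}{l_s}\ln\frac1\eta+O(\eta).
\end{equation}
The length $l_s$ thus fixes the leading effect of weak losses throughout the spectrum.

\medskip
{\it The scaling criterion.} Large $\kappa$ means large positive $E=k^2$, and the absorption length is $l_a=1/\im\sqrt z$. We claim that as $\kappa\to\infty$, uniformly for $0<\beta\le\kappa$,
\begin{equation}
\tau=\left[\tau_0(\beta)+\frac{2\beta^2}{\pi^2\kappa^2}\right]\left[1+O\Big(\frac{\beta^2}{\kappa^2}\Big)\right]+O\Big(\frac1\kappa\Big).
\label{asym}
\end{equation}

The Airy asymptotics give $i\Omega(u)=\sqrt u+i/4u+O(|u|^{-5/2})$, and this expansion may be differentiated. Hence $l_{loc}=4k^2$ and $l_s=\pi/k$, with relative errors $O(k^{-3})=O(1/\kappa)$, and $\beta\le\kappa$ implies $\eta\le E$. On the integration path $\re p(t)\ge k/2$, $p'(t)=O(k^{-1})$ and $p''(t)=O(k^{-3})$. It follows that
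\begin{equation}
p'(0)=p^2-z=\frac i{2p}+O(k^{-4}),\qquad
W=e^{-2pt}[1-p'(0)t^2]+O\Big(e^{-kt}\Big[\frac{t^3}{k^3}+\frac{t^4}{k^2}\Big]\Big).
\label{expand}
\end{equation}
We insert this in Eq.~(\ref{varp}). Since $1/(t+2\eta)\le1/t$, all error terms integrate to $O(k^{-5})$, uniformly in $\eta$. The substitution $r=2pt$ and a rotation of the contour give
$$
\gamma_2=-2\nu\im I_0-\re\frac{1+I_1}{4p^2}+\re\frac{\nu I_2}{4p^3}+O(k^{-5}),\qquad
I_j=\int_0^\infty\frac{r^je^{-r}dr}{r+\zeta}.
$$
Here $\zeta=4\eta p=b(1+i\varepsilon)$, with $b=4\eta\nu$ and $\varepsilon=\gamma_1/\nu$.

The first term equals $2\gamma_1b\int_0^\infty e^{-r}|r+\zeta|^{-2}dr$, and $b$ times this integral is at most one. The imaginary part of the first relation in Eq.~(\ref{expand}) gives $8\nu^2\gamma_1=b+2/(1+\varepsilon^2)+O(k^{-3})$. Using $b^2(1+\varepsilon^2)=|r+\zeta|^2-r^2-2br$, we arrive at
\begin{align}
4\nu^2\gamma_2&=\frac{2\varepsilon^2}{(1+\varepsilon^2)^2}+\Phi(b,\varepsilon)+O(k^{-3}),\label{Phi}\\
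\Phi(b,\varepsilon)&=\int_0^\infty e^{-r}\left\{\frac{2b-2br-r^2}{(1+\varepsilon^2)|r+\zeta|^2}+\re\frac{r^2-(1+i\varepsilon)r}{(1+i\varepsilon)^3(r+\zeta)}\right\}dr .\nonumber
\end{align}
At $\varepsilon=0$ we have $b\int_0^\infty e^{-r}(r+b)^{-2}dr=I_1$ and $I_2=1-bI_1$. Hence
$$
\Phi(b,0)=(2+b)I_1-1+I_2-I_1=I_1=\tau_0(b/2).
$$
The function $\Phi$ is even in $\varepsilon$. Because $|r+\zeta|\ge r+b$, its second derivative in $\varepsilon$ is at most $C/(1+b)\le C\tau_0(b/2)$ for $|\varepsilon|\le1$. Thus $\Phi=\tau_0(b/2)[1+O(\varepsilon^2)]$.

Finally, let $y=\beta/\pi\kappa$. The ratios $4\nu^2/l_{loc}$ and $b/2\beta$ are $1+O(y^2+\kappa^{-1})$, and $\varepsilon=y+O(y^3+\kappa^{-1})$. Since $|\beta\tau_0'(\beta)|\le\tau_0(\beta)$, Eq.~(\ref{Phi}) gives Eq.~(\ref{asym}).

At fixed $\beta$, Eq.~(\ref{asym}) proves Eq.~(\ref{tau0}) with an error $O(1/\kappa)$, in agreement with Ref.~\cite{DYL}. The convergence is not uniform in $\beta$, however, because $\tau_0\simeq1/2\beta$ for large $\beta$. For $\kappa\to\infty$ and $\beta/\kappa=l_s/l_a\to0$, we obtain
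\begin{equation}
\frac\tau{\tau_0(\beta)}=\Big[1+\frac{4\beta^3}{\pi^2\kappa^2}\Big][1+o(1)]=\Big[1+16\frac{l_0^3}{l_a^3}\Big][1+o(1)] .
\label{criterion}
\end{equation}
{\it In this regime, $\tau/\tau_0\to1$ if and only if $\beta^3/\kappa^2=l_{loc}l_s^2/l_a^3\to0$.} In the window $\kappa^{2/3}\ll\beta\ll\kappa$, the criterion $\kappa\gg1$ is met and the loss per wavelength is small, but Eq.~(\ref{tau0}) is wrong by an unbounded factor. The variance also does not keep decreasing with absorption. Its minimum over $0<\beta\le\kappa$ is asymptotically
$$
\tau_{\min}=\tfrac32(\pi\kappa)^{-2/3}\quad\mbox{at}\quad\beta=\tfrac12(\pi\kappa)^{2/3}.
$$

The scale $\beta^3\sim\kappa^2$ agrees with the estimate of Ref.~\cite{FP} for the breakdown of random phases. Equation (\ref{asym}) cannot be inferred from that work. With random phases, $\tau$ equals the mean reflectance, but the correction to the reflectance found there is $\beta^2/4\pi^2\kappa^2$, eight times smaller than the correction to $\tau$.

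\medskip
{\it Universality.} Consider a chain of cells with unimodular transfer matrices ${\sf M}({\cal E},\lambda\xi_j)$. The $\xi_j$ are independent, identically distributed, bounded real variables with zero mean and positive variance. We assume that ${\sf M}$ is analytic, and real for real arguments. For $\im{\cal E}>0$, we assume that a cell never decreases $J$ and that two cells strictly increase it.

Let ${\cal E}_0$ be a band edge, where $\pm{\sf M}({\cal E}_0,0)$ is a nontrivial Jordan block with eigenvalue one. Let $\Theta_1$ and $\Theta_2$ be the derivatives of $\Theta=\pm{\rm tr}\,{\sf M}$ in its two arguments at that point, and assume that both are nonzero. Put
\begin{equation}
h^3=\tfrac12\lambda^2\Theta_2^2\langle\xi^2\rangle,\qquad z=-\Theta_1({\cal E}-{\cal E}_0)/h^2 .
\label{scaling}
\end{equation}
If $\im z<0$, we conjugate $z$ and all matrices, which does not affect $T$. {\it As $\lambda\to0$ at fixed $z$, the exponent (\ref{Lambda}) per cell is $h[\Lambda(q)+o(1)]$ for every real $q$, and the $n$th cumulant per cell is $h[\gamma_n+o(1)]$ for every $n$.}

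To prove this, choose a real basis in which $\pm{\sf M}({\cal E}_0,0)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Unimodularity gives $\pm{\sf M}_{21}=\Theta-2+O(h^3)$. After the second component of $v$ is divided by $h$,
$$
\pm{\sf M}=1+h\begin{pmatrix}0&1\\-z&0\end{pmatrix}+\sqrt{2h}\,\hat\xi_j\begin{pmatrix}0&0\\1&0\end{pmatrix}+O(h^{3/2}),
$$
where $\hat\xi_j$ has zero mean and unit variance. This is an Euler step for Eq.~(\ref{model}). By the diffusion approximation for Markov chains \cite{SV}, the product over a block of $\lfloor1/h\rfloor$ cells converges in law to $M_z(1)$. Its moments are bounded uniformly in $h$, because $\langle\|{\sf M}v\|^{2N}\rangle\le(1+C_Nh)\|v\|^{2N}$.

These transformations multiply $J$ by a real constant. Its sign must be positive, since $J$ strictly increases in the limit. By compactness, the blocks then obey Eq.~(\ref{R}) for each small $h$, and Step 2 supplies an exponent $\Lambda_h(q)$ per block. For fixed $n$, the average $\langle\|v(n)\|^q\rangle$ converges to its white-noise value uniformly on $S$. Taking $h\to0$ and then $n\to\infty$ in $\inf Q^n1\le e^{n\Lambda_h}\le\sup Q^n1$, we find $\Lambda_h(q)\to\Lambda(q)$.

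For the cumulants, use Eq.~(\ref{theta}) to choose $n$ with $\sup_S\langle\|v(n)\|^{-2}\rangle<1/2$ for white noise. The same bound then holds for small $h$. At $q=0$ the operator $Q^n$ therefore fixes constants and at least halves Lipschitz constants. For small complex $q$ it changes in norm by at most $C|q|$, uniformly in $h$. By perturbation theory \cite{Kato}, the $\Lambda_h$ are analytic and bounded on a disc independent of $h$. Vitali's theorem gives the convergence of all derivatives at $q=0$, which finishes the proof.

Both models of Ref.~\cite{DYL} meet the assumptions. In the Anderson model $-\psi_{j+1}-\psi_{j-1}+\lambda\xi_j\psi_j={\cal E}\psi_j$, each site adds $|\psi_j|^2\im{\cal E}$ to the flux. At the lower edge,
$$
h^3=\lambda^2\langle\xi^2\rangle/2,\qquad z=({\cal E}+2)/h^2 .
$$
The lossless lengths $hl_{loc}$ and $hl_s$ also tend to their white-noise values \cite{Edge}, so the failure described by Eq.~(\ref{criterion}) occurs in this model too.

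For the stack with permittivities $\epsilon_{1,2}(1+i\alpha)$ and widths $d_1+\lambda\xi_j$ and $d_2$, take ${\cal E}=(\omega/c)^2(1+i\alpha)$ and $k_{1,2}^2=\epsilon_{1,2}{\cal E}$. Then $J'=\epsilon(x)|\psi|^2\im{\cal E}$, and
$$
{\rm tr}\,{\sf M}({\cal E},0)=2\cos k_1d_1\cos k_2d_2-\Big(\frac{k_1}{k_2}+\frac{k_2}{k_1}\Big)\sin k_1d_1\sin k_2d_2 .
$$
At an edge ${\cal E}_0>0$ of an open gap, Floquet theory gives $\Theta_1\ne0$ and $\pm{\sf M}=1+{\sf N}$, with ${\sf N}\ne0$ nilpotent. Moreover, $\Theta_2=\partial\Theta/\partial d_1={\sf N}_{21}-k_1^2{\sf N}_{12}$. This is nonzero, because ${\sf N}_{12}{\sf N}_{21}\le0$ and the two entries cannot both vanish.

\medskip
In conclusion, we determined the moment growth rates and all cumulants of $\ln T$ for a long, uniformly absorbing white-noise medium. Equation (\ref{var}) is the weak-disorder scaling function for the band-edge crossover observed in Ref.~\cite{DYL}, and it is the same for the Anderson chain and the dielectric stack. It shows that the condition $\kappa\gg1$ for the absorption-modified SPS relation must be supplemented by $l_a^3\gg l_{loc}l_s^2$.

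\end{document}
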